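\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\title[A spectral proof of local Ocneanu rigidity]
{A spectral proof of local Ocneanu rigidity for separable algebra objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local Ocneanu rigidity; separable algebra object; Frobenius
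subalgebra; averaging operator; B\'ezout bound}
\subjclass[2020]{Primary 18M05; Secondary 16H05, 46L37}

\begin{document}

\begin{abstract}
Azzouz, Ghosh and Palcoux bounded the number of separable algebra structures,
of homomorphisms from a separable algebra, and of separable Frobenius
subalgebras in a Hom-finite monoidal category over an algebraically closed
field. We give a short proof of their theorems, with the same hypotheses and
the same bounds. Two nearby algebras are compared through one bimodule
endomorphism, and a polynomial in this endomorphism produces the isomorphism or
the conjugating element. The theorem on symmetric polynomials shows that this
works on a Zariski neighborhood. The proof needs no Hochschild cohomology,
tangent spaces, or algebraic groups, and no reconstruction of subalgebras from
exchange relations. Its only geometric input is B\'ezout's theorem.
\end{abstract}

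\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ocneanu rigidity says that fusion categories in characteristic zero, and the
tensor functors between them, cannot be deformed \cite{ENO}.
Azzouz--Ghosh--Palcoux \cite{AGP} recently proved an effective counterpart for
separable algebras inside a fixed monoidal category. They derived from it bounds
for coideal subalgebras of semisimple Hopf algebras and for intermediate
subfactors. Their proof follows the deformation theory of Gerstenhaber
\cite{Gerstenhaber}: Hochschild cohomology vanishes, so an orbit map is
surjective on tangent spaces, so the orbit is open.

This paper proves the three main theorems of \cite{AGP} by constructing the
required isomorphisms directly. Throughout, $\kk$ is an algebraically closed
field of any characteristic, and $\C$ is a $\kk$-linear monoidal category in
which all the numbers
\[
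 [Y,W]:=\dim_{\kk}\Hom_{\C}(Y,W)
\]
are finite. We do not assume that $\C$ has direct sums or duals, or that its
idempotents split. The first statement concerns finiteness.

\begin{theorem}[Local rigidity; {\cite[Theorem~1.1]{AGP}}]\label{thm:local}
Let $B$ be an object, $A$ a separable algebra, and $X$ an algebra in $\C$.
\begin{enumerate}
 \item Up to isomorphism, $B$ has finitely many separable algebra structures
 \textup{(\S\ref{sec:structures})}.
 \item Up to inner conjugacy, there are finitely many homomorphisms $A\to X$
 \textup{(\S\ref{sec:homs})}.
 \item A family of separable subalgebras of $X$ meets finitely many
 inner-conjugacy classes if its underlying objects lie in finitely many
 isomorphism classes. The family of all separable split subalgebras also meets
 finitely many classes \textup{(\S\ref{sec:subobjects})}.
\end{enumerate}
For connected $X$, inner conjugacy is equality in \textup{(2)} and equivalence
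over $X$ in \textup{(3)}.
\end{theorem}

To state the quantitative form, put
\begin{align*}
 \nu_B&:=\min\bigl\{[B^{\otimes2},B]+[\one,B],\ [B^{\otimes3},B]+2[B,B]\bigr\},\\
 \kappa_{A,X}&:=\dim_{\kk}\{f\in\Hom_{\C}(A,X):f\circ e_A=0\}.
\end{align*}

\begin{theorem}[Effective form; {\cite[Theorem~1.2]{AGP}}]\label{thm:effective}
There are at most $2^{\nu_B}$ classes in Theorem~\ref{thm:local}\textup{(1)},
and at most $2^{\min\{\kappa_{A,X},\,[A^{\otimes2},X]\}}$ classes in
Theorem~\ref{thm:local}\textup{(2)}. The resulting estimates for subalgebras
are Corollaries~\ref{cor:families} and~\ref{cor:split}.
\end{theorem}

The applications to Hopf algebras and subfactors rest on the third statement.

\begin{theorem}[Frobenius bound; {\cite[Theorem~1.3]{AGP}}]\label{thm:frobenius}
For a Frobenius algebra $X$ in $\C$, let
\[
 r_X:=\dim_{\kk}\{h\in\End_{\C}(X):h^*=h,\ h\circ e_X=0\}.
\]
The separable Frobenius subalgebras of $X$, regarded as algebra subobjects, lie
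in at most $2^{r_X}$ inner-conjugacy classes. One has $r_X\le[X,X]$, and
$r_X\le[X,X]-1$ if $X\ne0$. For connected $X$, the classes counted are the
equivalence classes over $X$. This is proved in \S\ref{sec:frobenius}.
\end{theorem}

The mechanism is easiest to describe for ordinary algebras. Let $B\subseteq X$
have separability element $p'\otimes p''$, and let $c$ be a left $A$-linear
projection of $X$ onto a nearby subalgebra $A$. Then
\[
 T(x)=c(xp')\,p''
\]
is an $A$--$B$-bimodule endomorphism of $X$, close to a projection onto $B$.
Multiplying the factors $T-\lambda$ over its small eigenvalues $\lambda$ gives
a bimodule endomorphism $q$ of rank at most $\dim B$. It is still injective on
$A$ and on $B$, so $q(A)=q(X)=q(B)$. With $u=q(1)$, this says $Au=uB$, and $u$
is invertible because it is close to $1$.

The idea of averaging a projection and cutting the spectrum of the result
belongs to the perturbation theory of operator algebras. It goes back to
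Christensen \cite{Christensen}; see also Popa--Sinclair--Smith \cite{PSS} and,
for close intermediate $C^*$-algebras, Ino--Watatani \cite{InoWatatani}. What we
add is an algebraic version (Lemma~\ref{lem:truncation}), in which no norm is
available and ``small'' and ``close'' must be given a Zariski meaning. We apply
it both to subalgebras and to algebra structures. The final step, counting open
classes by B\'ezout's theorem, is the one used in \cite{AGP}.

Notation is set up in \S\ref{sec:setting}, and the two lemmas on which
everything depends are proved in \S\ref{sec:tools}. Algebra structures,
homomorphisms, subalgebras, and Frobenius subalgebras occupy
\S\S\ref{sec:structures}--\ref{sec:frobenius}. The two proofs are compared in
\S\ref{sec:scope}.

\section{Setting and terminology}\label{sec:setting}

\subsection{Categorical conventions}

Associators and unitors are omitted. Algebras $(A,m_A,e_A)$ are associative and
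unital, and homomorphisms preserve units.

We write morphisms with variables: $xy$ stands for the multiplication, $1$ for
the unit, and any morphism out of $\one$ may be inserted as a constant. For
example, $c(c(x)y)=c(x)c(y)$ abbreviates
$c\circ m\circ(c\otimes\id)=m\circ(c\otimes c)$. In every identity below, each
variable occurs once on each side, and the variables occur in the same order.
The identities therefore make sense without a braiding, and substituting an
expression for a variable is precomposition.

\subsection{Subalgebras and inner conjugacy}

For an algebra $X$, the space $\Gamma(X)=\Hom_{\C}(\one,X)$ is a
finite-dimensional $\kk$-algebra. An element $u\in\Gamma(X)$ defines commuting
endomorphisms $L_u(x)=ux$ and $R_u(x)=xu$ of the object $X$. If $u$ is
invertible, then $\Ad_u=R_u^{-1}L_u$ is an algebra automorphism. Homomorphisms
$f$ and $\Ad_uf$ into $X$ are called \emph{inner conjugate}.

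A \emph{subalgebra} of $X$ is a monic homomorphism $i:B\to X$. It is
\emph{split} if it has a \emph{retraction}, that is, a morphism $\pi:X\to B$ in
$\C$ with $\pi i=\id_B$. Subalgebras $i$ and $j$ are \emph{inner conjugate} if
$\Ad_ui=jh$ for an invertible $u$ and an algebra isomorphism $h$. They are
\emph{equivalent over $X$} if this holds with $u=1$.

The algebra $X$ is \emph{connected} if $[\one,X]=1$. Then $\Gamma(X)=\kk1$ and
every $\Ad_u$ is the identity. This accounts for all the assertions about
connected algebras in the introduction.

\subsection{Separability}

An algebra $B$ is \emph{separable} if its multiplication $m$ has a bimodule
section $s:B\to B\otimes B$. Write $p'\otimes p''$ for the constant $s(1)$.
Then
\begin{equation}\label{eq:sep}
 p'p''=1,\qquad ap'\otimes p''=s(a)=p'\otimes p''a.
\end{equation}
No variable will ever be placed between $p'$ and $p''$.

\section{Spectral truncation and degree}\label{sec:tools}

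All topological terms refer to the Zariski topology. A property holds
\emph{near} a point if it holds on an open neighborhood of that point.

\subsection{Truncating the spectrum}

For an element $q$ of a finite-dimensional unital $\kk$-algebra $E$, put
$\rk q=\dim_{\kk}qE$. This is the rank of left multiplication by $q$. Hence a
lower bound on $\rk q$ is an open condition, and so is invertibility. We shall
use the evident implication
\begin{equation}\label{eq:rank}
 \rk(qf)\ge\rk q\quad\Longrightarrow\quad qfE=qE\qquad(q,f\in E).
\end{equation}

\begin{lemma}[Spectral truncation]\label{lem:truncation}
Let $z\mapsto T_z$ be a polynomial map from a finite-dimensional vector space
$V$ to $E$, and suppose that $T_{z_0}$ is idempotent. Let
$\Omega\subseteq V\times E$ be an open set containing $(z_0,T_{z_0})$. Then for
every $z$ near $z_0$ there is $q\in\kk[T_z]$ such that
\[
 (z,q)\in\Omega,\qquad \rk q\le\rk T_{z_0}.
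\]
\end{lemma}

\begin{proof}
Put $n=\dim E$ and $\rho=\rk T_{z_0}$. For $\lambda\in\kk^n$, define
\[
 q(z,\lambda)=(T_z-\lambda_{\rho+1})\cdots(T_z-\lambda_n).
\]
Suppose that $\lambda$ lists the eigenvalues of left multiplication by $T_z$,
with multiplicity, in some order. Triangularizing with
$\lambda_{\rho+1},\dots,\lambda_n$ first shows that $q(z,\lambda)$ kills a
subspace of $E$ of dimension $n-\rho$. Thus $\rk q(z,\lambda)\le\rho$. At
$z_0$, the list $(1,\dots,1,0,\dots,0)$ gives $q(z_0,\lambda)=T_{z_0}$.

Choose a polynomial $F$ on $V\times E$ that vanishes outside $\Omega$ but not at
$(z_0,T_{z_0})$, and form
\[
 P_z(t)=\prod_{\sigma\in S_n}\Bigl(t-F\bigl(z,q(z,\sigma\lambda)\bigr)\Bigr),
\]
where $\lambda$ lists the eigenvalues of $T_z$. The coefficients of this product
are polynomials in $(z,\lambda)$, symmetric in $\lambda$. They are therefore
polynomials in $z$ and the coefficients of the characteristic polynomial, hence
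in $z$ alone. Since $P_{z_0}(t)\ne t^{n!}$, we have $P_z(t)\ne t^{n!}$ near
$z_0$. For such $z$, some $q=q(z,\sigma\lambda)$ satisfies $F(z,q)\ne0$.
\end{proof}

\subsection{Counting rigid classes}

We use B\'ezout's theorem in the following form \cite[Theorem~I.7.7]{Hartshorne}.
Let $W$ be an irreducible closed subset of an affine space, and let $Q$ be a
polynomial of degree at most two that is not identically zero on $W$. Then the
degrees of the irreducible components of $W\cap\{Q=0\}$ add up to at most
$2\deg W$. Here the degree is that of the projective closure. It is a positive
integer, equal to one for the whole space.

Given an equivalence relation on an algebraic set $Z$, call a point of $Z$
\emph{rigid} if all points of $Z$ near it are equivalent to it.

\begin{lemma}[Counting]\label{lem:count}
Let $Z$ be the zero set of $k$ polynomials of degree at most two on an affine
space of dimension $n$. For any equivalence relation on $Z$, the rigid points
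lie in at most $2^{\min\{n,k\}}$ classes.
\end{lemma}

\begin{proof}
This is the usual affine B\'ezout argument; compare \cite{Heintz}. Begin with
the list whose only member is the whole space. In one round, replace each member
$W\not\subseteq Z$ by the components of $W\cap\{Q=0\}$, where $Q$ is a defining
polynomial not identically zero on $W$. The list still covers $Z$, and its total
degree at most doubles. Successive replacements lower the dimension and use
distinct polynomials. After $\min\{n,k\}$ rounds, every member is therefore
either contained in $Z$ or a point outside $Z$. So $Z$ is a union of at most
$2^{\min\{n,k\}}$ irreducible sets. Two rigid points of one irreducible set are
equivalent, because their neighborhoods meet.
\end{proof}

\section{Algebra structures on an object}\label{sec:structures}

Fix an object $B$. Its algebra structures $(\mu,\eta)$ form a subset $Z$ of
\[
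 V=\Hom_{\C}(B\otimes B,B)\oplus\Hom_{\C}(\one,B).
\]
Associativity and the two unit laws define $Z$ by $[B^{\otimes3},B]+2[B,B]$
equations of degree at most two. By Lemma~\ref{lem:count}, the next proposition
gives the bound $2^{\nu_B}$, and hence Theorem~\ref{thm:local}(1).

\begin{proposition}[Nearby structures are isomorphic]\label{prop:structures}
If $z_0=(m,e)\in Z$ is separable, then every $z\in Z$ near $z_0$ is isomorphic
to $z_0$.
\end{proposition}

\begin{proof}
Juxtaposition denotes the product $m$, and $s$ and $p'\otimes p''$ are as in
\eqref{eq:sep}. For $z=(\mu,\eta)\in V$, write $x*y=\mu(x\otimes y)$ and define
$T_z\in E:=\End_{\C}(B\otimes B)$ by
\[
 T_z(x\otimes y)=(x*p')\otimes p''y .
\]
By \eqref{eq:sep}, $T_{z_0}=sm$, which is idempotent. To a pair
$(z,q)\in V\times E$ attach the morphisms $\alpha,\beta:B\to B\otimes B$ given
by
\[
 \alpha(x)=q(x\otimes e),\qquad \beta(y)=q(\eta\otimes y).
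\]
Both equal $s$ at $(z_0,sm)$. That pair therefore lies in the open set $\Omega$
where $m\alpha$ and $m\beta$ are invertible and $\rk(\beta m)\ge\rk(sm)$.

For $z\in Z$ near $z_0$, take $q$ from Lemma~\ref{lem:truncation}. Both
$\alpha m$ and $\beta m$ lie in $qE$, and $\beta mE=qE$ by \eqref{eq:rank}.
Thus $\alpha m=\beta mw$ for some $w\in E$, and $\alpha=\beta g$ with $g=mws$.
Since $m\alpha$ and $m\beta$ are invertible, $g$ is invertible and $\beta$ is
monic.

Let $(B,\mu,\eta)$ act on the left factor of $B\otimes B$ from the left, and
$(B,m,e)$ on the right factor from the right. By associativity, $T_z$ is a
bimodule map, and so is $q\in\kk[T_z]$. With $v=q(\eta\otimes e)$, this gives
$\alpha(x)=x\cdot v$ and $\beta(y)=v\cdot y$. Hence $x\cdot v=v\cdot g(x)$, and
\[
 v\cdot g(x*y)=x\cdot(y\cdot v)=(x\cdot v)\cdot g(y)=v\cdot\bigl(g(x)g(y)\bigr),
 \qquad v\cdot g(\eta)=v=v\cdot e.
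\]
Cancelling $\beta$ shows that $g:(B,\mu,\eta)\to(B,m,e)$ is an algebra
isomorphism.
\end{proof}

\section{Homomorphisms from a separable algebra}\label{sec:homs}

For homomorphisms, the classical averaged intertwiner suffices and no truncation
is needed.

\begin{proposition}[Nearby homomorphisms are conjugate]\label{prop:homs}
Let $A$ be separable and let $f:A\to X$ be a homomorphism. Every homomorphism
$g:A\to X$ near $f$ is inner conjugate to $f$.
\end{proposition}

\begin{proof}
The element $u=g(p')f(p'')\in\Gamma(X)$ is linear in $g$ and equals $1$ at
$g=f$, so it is invertible near $f$. By \eqref{eq:sep},
\[
 g(a)u=g(ap')f(p'')=g(p')f(p''a)=uf(a).
\]
Thus $g=\Ad_uf$.
\end{proof}

The unit-preserving morphisms $A\to X$, if there are any, form an affine space
of dimension $\kappa_{A,X}$. On this space, multiplicativity amounts to
$[A^{\otimes2},X]$ equations of degree at most two. Lemma~\ref{lem:count} now
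gives the second bound of Theorem~\ref{thm:effective}, and hence
Theorem~\ref{thm:local}(2).

\begin{remark}[Connected targets]
If $X$ is connected, the element $u$ above is a scalar, so it vanishes for
$g\ne f$. The homomorphisms $A\to X$ are then linearly independent, as in
Dedekind's lemma, and there are at most $[A,X]$ of them.
\end{remark}

\section{Separable subalgebras}\label{sec:subobjects}

\subsection{Families with prescribed sources}

\begin{corollary}\label{cor:families}
The separable subalgebras of $X$ whose underlying object is isomorphic to one of
$B_1,\dots,B_N$ lie in at most
\[
 \sum_{j=1}^N
 2^{\nu_{B_j}+\min\{\max\{[B_j,X]-1,\,0\},\ [B_j^{\otimes2},X]\}}
\]
inner-conjugacy classes.
\end{corollary}

\begin{proof}
For each $j$, choose representatives $A$ of the at most $2^{\nu_{B_j}}$ classes
of separable structures on $B_j$. Each subalgebra in question is equivalent over
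$X$ to a homomorphism from one of these, so the bound of \S\ref{sec:homs}
applies. If there is a homomorphism $A\to X$ and $[A,X]>0$, then $X\ne0$ and
hence $e_X\ne0$. This gives $\kappa_{A,X}\le[A,X]-1$.
\end{proof}

\subsection{Averaging operators}

Put $E=\End_{\C}(X)$ and
\[
 Z_X=\{c\in E:\ c(1)=1,\ \ c(c(x)y)=c(x)c(y)\}.
\]
The second equation is quadratic in $c$. It is the classical identity of
averaging operators, and it is one of the exchange relations of \cite{GP}.

Call a retraction $\pi$ of a subalgebra $i:B\to X$ \emph{left linear} if
$\pi(i(a)x)=a\,\pi(x)$. In that case $i\pi\in Z_X$. An arbitrary point $c$ of
$Z_X$ need not have an image in $\C$, so we use the right ideal $cE$ in its
place. Define an equivalence relation on $E$ by
\[
 b\sim c\quad\Longleftrightarrow\quad
 cE=\Ad_u\,bE\ \text{ for some invertible }u\in\Gamma(X).
\]

\begin{proposition}[Nearby subalgebras are conjugate]\label{prop:subalgebras}
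Let $i:B\to X$ be a separable subalgebra with a left linear retraction $\pi$,
and put $b=i\pi$. Then $b\sim c$ for every $c\in Z_X$ near $b$.
\end{proposition}

\begin{proof}
Write $p'\otimes p''$ also for the image under $i\otimes i$ of the constant in
\eqref{eq:sep}, so that $b(y)p'\otimes p''=p'\otimes p''b(y)$. For $c\in E$,
define $T_c\in E$ by
\[
 T_c(x)=c(xp')\,p''.
\]
If $c\in Z_X$, then $q=T_c$ satisfies
\begin{equation}\label{eq:bimodule}
 q\bigl(c(x)y\bigr)=c(x)\,q(y),\qquad q\bigl(x\,b(y)\bigr)=q(x)\,b(y).
\end{equation}
The first identity comes from the equation defining $Z_X$, and the second from
the property of $p'\otimes p''$ just noted. The solutions $q$ of
\eqref{eq:bimodule} form a unital subalgebra of $E$, so they include all of
$\kk[T_c]$.

Consider first $c=b$. We have $T_b(1)=b(p')p''=p'p''=1$, so $T_bb=b$ by
\eqref{eq:bimodule}. Also $bT_b=T_b$, because $T_b$ factors through $i$. Hence
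$T_b^2=T_bbT_b=T_b$ and $T_bE=bE$. The pair $(b,T_b)$ therefore lies in the open
set
\[
 \Omega=\{(c,q)\in E\times E:\ q(1)\text{ is invertible},\ \
 \rk(qb)\ge\rk b,\ \ \rk(qc)\ge\rk b\}.
\]

For $c\in Z_X$ near $b$, Lemma~\ref{lem:truncation} gives $q\in\kk[T_c]$ with
$(c,q)\in\Omega$ and $\rk q\le\rk b$. Put $u=q(1)$. By \eqref{eq:bimodule},
$qc=R_uc$ and $qb=L_ub$. By \eqref{eq:rank},
\[
 R_u\,cE=qcE=qE=qbE=L_u\,bE .
\]
Thus $cE=\Ad_u\,bE$.
\end{proof}

\subsection{Effective bounds}

\begin{theorem}[Affine-subspace bound]\label{thm:affine}
Let $X$ be any algebra, and let $\mathscr A\subseteq\End_{\C}(X)$ be an affine
subspace of dimension $r$. The separable subalgebras $i:B\to X$ that have a left
linear retraction $\pi$ with $i\pi\in\mathscr A$ lie in at most $2^r$
inner-conjugacy classes.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:subalgebras}, each such $i\pi$ is a rigid point of
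$Z_X\cap\mathscr A$ for the relation $\sim$. By Lemma~\ref{lem:count}, these
points lie in at most $2^r$ classes. Suppose that two of them, $i\pi$ and
$j\pi'$, are equivalent, say $j\pi'E=\Ad_u\,i\pi E$. Since $\pi$ and $\pi'$ are
retractions, the monic homomorphisms $j$ and $\Ad_ui$ factor through each other.
Hence $\Ad_ui=jh$ for an isomorphism $h$, and $h$ is a homomorphism because $j$
is monic.
\end{proof}

The following consequence, stated in \cite[Remark~8.11]{AGP}, completes the
proof of Theorem~\ref{thm:local}(3).

\begin{corollary}[Split subalgebras]\label{cor:split}
The separable split subalgebras of an algebra $X$ lie in at most
$2^{[X,X]-[\one,X]}$ inner-conjugacy classes.
\end{corollary}

\begin{proof}
If $\pi_0$ is any retraction of $i:B\to X$, then
$\pi(x)=p'\,\pi_0\bigl(i(p'')x\bigr)$ is a left linear retraction by
\eqref{eq:sep}. Apply Theorem~\ref{thm:affine} to $\mathscr A=\{c:c(1)=1\}$.
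This space has dimension $[X,X]-[\one,X]$, because $L_u(1)=u$ shows that
$c\mapsto c(1)$ maps $E$ onto $\Gamma(X)$.
\end{proof}

In a semisimple category every monomorphism splits, so a connected algebra has
at most $2^{[X,X]-1}$ separable subalgebras up to equivalence over $X$. Since
$[X,X]\le[X^{\otimes2},X]$, this implies the ambient-object estimate of
\cite[Corollary~7.6]{AGP}.

\section{Frobenius subalgebras}\label{sec:frobenius}

A Frobenius algebra $X$ with counit $\epsilon_X$ has the pairing
$\langle x,y\rangle_X=\epsilon_X(xy)$, which makes $X$ dual to itself. In
particular, a morphism $f$ into $X$ is determined by either of
$\langle x,f(y)\rangle_X$ and $\langle f(y),x\rangle_X$. The dual $f^*:X\to B$
of a morphism $f:B\to X$ between Frobenius algebras is defined by
\[
 \langle x,f(a)\rangle_X=\langle f^*(x),a\rangle_B .
\]
The operation $*$ is linear, fixes identities, and reverses composition. As in
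\cite[\S8]{AGP}, a \emph{Frobenius subalgebra} is a subalgebra $i:B\to X$, with
$B$ Frobenius, such that $i^*i=\id_B$ and $i^{**}=i$.

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
Let $i:B\to X$ be a separable Frobenius subalgebra. The condition $i^{**}=i$
reads $\langle a,i^*(x)\rangle_B=\langle i(a),x\rangle_X$. Therefore
\[
 \bigl\langle a,i^*(i(a')x)\bigr\rangle_B
 =\bigl\langle i(aa'),x\bigr\rangle_X
 =\bigl\langle aa',i^*(x)\bigr\rangle_B
 =\bigl\langle a,a'\,i^*(x)\bigr\rangle_B ,
\]
so the retraction $i^*$ is left linear. Moreover, $(ii^*)^*=i^{**}i^*=ii^*$ and
$ii^*(1)=1$. Thus $ii^*$ lies in the affine space
\[
 \mathscr A=\id_X+\{h:h^*=h,\ h(1)=0\}
\]
of dimension $r_X$, and Theorem~\ref{thm:affine} gives the bound $2^{r_X}$.
Clearly $r_X\le[X,X]$. If $X\ne0$, then $e_X\ne0$, so $h=\id_X$ violates
$h(1)=0$ and $r_X\le[X,X]-1$.
\end{proof}

\section{Comparison and scope}\label{sec:scope}

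\subsection{Comparison with the deformation-theoretic proof}

Both proofs show that separable classes are open in an intersection of quadrics,
and both count them by degree. They differ in how openness is obtained.

In \cite{AGP}, openness for structures and homomorphisms comes from Hochschild
contractions in degrees one and two, tangent-space calculations, and the
smoothness of algebraic-group orbits. Theorem~\ref{thm:frobenius} then requires
four more steps. One passes to the Karoubi envelope, reconstructs a subalgebra
from each solution of the exchange relations by \cite[Theorem~4.1]{GP}, splits
these solutions regularly on a chart, and proves an open-orbit statement for the
joint variety of sources and embeddings. For ordinary algebras, a cohomological
rigidity theorem for subalgebras was proved earlier by Richardson
\cite{Richardson}.

Here Lemma~\ref{lem:truncation} and Proposition~\ref{prop:subalgebras} replace
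this whole chain. The source algebra never varies, and points of $Z_X$ need not
be recognized as subalgebras. In particular, the proof of
Theorem~\ref{thm:frobenius} is independent of \S\S\ref{sec:structures}
and~\ref{sec:homs}. The split case needs no Krull--Schmidt theorem.

\subsection{Role of the hypotheses}

Separability supplies the constant $p'\otimes p''$. Hom-finiteness and algebraic
closedness supply eigenvalues and degrees. The Frobenius structure serves only
to choose a retraction within a smaller affine space. The deduction of the
Hopf-algebraic and operator-algebraic corollaries from
Theorems~\ref{thm:local}--\ref{thm:frobenius} is unaffected by the change of
proof, and we refer to \cite[\S\S9--10]{AGP} for it.

\end{document}
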